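\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ok}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\title{Almost ordinary abelian varieties via finite subgroups}
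\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Oswal and Shankar which describes simple almost ordinary abelian varieties over a finite field by Deligne modules. The proof uses neither lifts to characteristic zero nor Dieudonn\'e modules, and it works in every characteristic.
\end{abstract}

\section{Introduction}

Deligne \cite{Deligne} showed that an ordinary abelian variety over a finite field is determined functorially by a lattice with a Frobenius operator, namely the first homology of its canonical lift. Oswal and Shankar \cite{OS} found the analogue for simple almost ordinary abelian varieties in odd characteristic. They construct the required lifts by Grothendieck--Messing and Serre--Tate theory, and then determine which isogenies lift. The aim of this paper is to deduce their theorem directly from the Honda--Tate theorem and the first properties of finite group schemes.

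Several later classifications avoid lifting and cover many more isogeny classes \cite{CS,BKM,Rybakov}. The closest to our subject is that of Bergstr\"om, Karemaker and Marseglia \cite[Theorem 5.2]{BKM}, which includes characteristic $2$. It describes an abelian variety with commutative endomorphism algebra by a fractional ideal together with a Dieudonn\'e module, and \cite[\S 1.3]{Rybakov} has a statement of the same kind. To recover the theorem of \cite{OS} in this way, one must still classify the Dieudonn\'e modules. Their \'etale and multiplicative parts are converted into fractional ideals in \cite{BKM}, and their local-local parts are governed by \cite[Proposition 2.1]{OS} and \cite[Theorem 5.1]{Waterhouse}. We use none of these results.

Let $k=\F_q$ have characteristic $p$, and let $v$ be the valuation of $\overline{\Q}_p$ with $v(q)=1$. Fix $g\geq 2$ and a monic irreducible polynomial $h\in\Z[t]$ whose roots are Weil $q$-numbers. We assume that
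\[
h=h_0\,h_1\,h_{1/2}\quad\text{in }\Z_p[t],
\]
where the factors are monic of degrees $g-1$, $g-1$ and $2$, the roots of $h_i$ have valuation $i$, and $h_{1/2}$ is irreducible over $\Q_p$. These are exactly the Frobenius polynomials of the simple almost ordinary abelian varieties, that is, of the geometrically simple ones of dimension $g$ and $p$-rank $g-1$ (Remark \ref{conventions}). We say that $h$ is \emph{ramified} or \emph{inert} according as $\Q_p[t]/(h_{1/2})$ is ramified or unramified over $\Q_p$.

We prove the following statement, which for odd $p$ is \cite[Theorem 1.1]{OS}.

\begin{theorem}\label{main}
Write $\cC_h$ for the category of abelian varieties over $k$ with Frobenius polynomial $h$, and $\cL_h$ for the category of almost ordinary Deligne modules\footnote{These are recalled in Definition \ref{module}.} with Frobenius polynomial $h$.
\begin{enumerate}
\item If $h$ is ramified, there are two equivalences $\fT_1,\fT_2\colon\cC_h\to\cL_h$.
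\item If $h$ is inert, there are full subcategories $\cC_{1,h}$ and $\cC_{2,h}$, such that every object of $\cC_h$ lies in exactly one of them, and equivalences $\fT_i\colon\cC_{i,h}\to\cL_h$ for $i=1,2$.
\end{enumerate}
\end{theorem}

Here is the idea. Let $\Ok$ be the ring of integers of $K=\Q[t]/(h)$. A complex abelian variety with first homology $\Ok$ has torsion $K/\Ok$, and the varieties isogenous to it are its quotients by the groups $T/\Ok$, for lattices $T\supset\Ok$. To compute the maps between such quotients, one only needs to know how finite subgroups behave under inclusion and under pullback by elements of $\Ok$. We show that this information can be read off in characteristic $p$, from a single $A\in\cC_h$ with $\End(A)=\Ok$, by counting orders. One construction then handles both cases of the theorem: $\fT_1$ comes from $A$, and $\fT_2$ from its Frobenius twist $A^{(p)}$. The functors of \cite{OS} differ from ours only by an invertible ideal (Remark \ref{choices}). We do not reprove the further results of \cite{OS} on lifts, polarizations and sizes of isogeny classes.

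The ingredients are not new, and our contribution is to show that they suffice. The study of an isogeny class through the subgroups cut out by ideals is due to Waterhouse \cite{Waterhouse}; see also \cite{JKPRST} for powers of an elliptic curve. The module structure of $A(\bar k)$, which is the \'etale half of Lemma \ref{ordinary}, was found by Lenstra \cite{Lenstra} for elliptic curves and by Springer \cite[\S 4]{Springer} in higher dimension. From \cite{OS} we take two ideas: the supersingular part has only one subgroup of each order, and the parity of its length separates the two inert classes. Passing between two such classes by a Frobenius twist is familiar from supersingular elliptic curves \cite{Onuki}.

\subsection*{Plan for the rest of the paper}
Section 2 determines the finite subgroups of $A$. Section 3 matches them with Deligne modules and deduces Theorem \ref{main}.

\section{Finite subgroups}

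All group schemes are commutative. They, their subgroups and their homomorphisms are defined over $k$, and $|H|$ denotes the order of a finite group scheme $H$. Let $\pi\in K$ be the class of $t$, and put $\bar\pi=q/\pi$. By our assumptions on $h$, exactly one prime $\fp$ of $\Ok$ contains both $\pi$ and $\bar\pi$, and $K_\fp=\Q_p[t]/(h_{1/2})$. Its norm is $N\fp=p^f$, where $f=1$ in the ramified case and $f=2$ in the inert case.

\subsection{Endomorphism rings}

We use the Honda--Tate theorem in the following form (see \cite{Tate} and \cite[Chapter 2]{Waterhouse}). Abelian varieties over $k$ are isogenous if and only if they have the same Frobenius polynomial. Let $m$ be the minimal polynomial of a non-real Weil $q$-number. Let $e$ be the least common denominator of the numbers $v(P(0))$, where $P$ runs over the monic irreducible factors of $m$ over $\Q_p$. Then there is a simple abelian variety whose Frobenius is a root of $m$. Any such variety has Frobenius polynomial $m^e$, and its endomorphism algebra has dimension $e^2$ over $\Q[t]/(m)$.

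For $m=h$, each $v(P(0))$ is $0$, $\deg P$ or $1$, so $e=1$. Thus $\cC_h$ is one non-empty isogeny class, and $\End(B)\otimes\Q=K$ for every $B\in\cC_h$, with $\pi$ the Frobenius. A nonzero endomorphism $x$ of $B$ is an isogeny of degree $N_{K/\Q}(x)$ \cite[Proposition 12.12]{Milne}.

The next lemma is classical \cite[Chapter 3]{Waterhouse}. We count as in \cite[\S 3]{Springer}.

\begin{lemma}\label{maximal}
There is an $A\in\cC_h$ with $\End(A)=\Ok$. For any such $A$ and any nonzero ideal $\fa\subset\Ok$, the subgroup $A[\fa]=\bigcap_{x\in\fa}\ker x$ has order $N\fa$.
\end{lemma}

\begin{proof}
Choose $B\in\cC_h$, an integer $c\geq1$ with $c\Ok\subset\End(B)$, and a $\Z$-basis $(\omega_j)$ of $\Ok$. The map $\iota=(c\omega_j)_j\colon B\to B^{2g}$ is an isogeny onto its image $A$. For $x\in\Ok$, the integer matrix $M_x$ which expresses the $x\omega_j$ in this basis satisfies $M_x\circ\iota\circ c=\iota\circ(cx)$. So $M_x$ preserves $A$ and acts on it as $x$.

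Next, choose an ideal $\fb$ prime to the integer $N\fa$ such that $\fa\fb=x\Ok$ is principal. By the Chinese remainder theorem $\ker x=A[\fa]\oplus A[\fb]$, and this group has order $N\fa\cdot N\fb$. The two summands are killed by the coprime integers $N\fa$ and $N\fb$ respectively, so these integers are their orders.
\end{proof}

\subsection{The torsion of $A$}

Fix $A\in\cC_h$ with $\End(A)=\Ok$. We will compare
\[
G=\bigcup_{n\geq1}A[n]\qquad\text{with}\qquad D=K/\Ok .
\]

Finite group schemes and abelian varieties over $k$ carry the $q$-Frobenius $F$ and the $q$-Verschiebung $V$. These endomorphisms commute with all homomorphisms and satisfy $FV=VF=q$, and on finite group schemes Cartier duality exchanges them \cite[\S 4]{SGA}. On $A$ they are $\pi$ and $\bar\pi$, and we also write $F,V$ for $\pi,\bar\pi$ acting on a module.

Let $H$ be a finite group scheme or a finite $\Z[\pi,\bar\pi]$-module.\footnote{A finite module always means one with finitely many elements.} Fitting's lemma, applied to $F$ and then to $V$, gives
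\begin{equation}\label{fitting}
H=H_0\oplus H_1\oplus H_{1/2}.
\end{equation}
Here $F$ is invertible on $H_0$; on $H_1$, $F$ is nilpotent and $V$ is invertible; and both are nilpotent on $H_{1/2}$. Homomorphisms respect \eqref{fitting}. Hence each functor $H\mapsto H_i$ is exact, and the decomposition passes to $G$ and $D$.

Both $G$ and $D$ are also the direct sums of their $\fq$-primary parts, for $\fq$ a nonzero prime of $\Ok$. In both, the $\fq$-primary part lies in the summand with index $0$ if $\pi\notin\fq$, with index $1/2$ if $\fq=\fp$, and with index $1$ otherwise.

\begin{lemma}\label{ordinary}
For $i=0,1$, there is a bijection between the finite subgroups of $G_i$ and the finite $\Z[\pi,\bar\pi]$-submodules of $D_i$. It preserves inclusions in both directions, and commutes with taking preimages under nonzero elements of $\Ok$.
\end{lemma}

\begin{proof}
A finite group scheme on which $F$ is invertible is \'etale. So $H$ is \'etale if $H=H_0$, and its Cartier dual $H^\vee$ is \'etale if $H=H_1$. In these two cases put, respectively,
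\[
X(H)=H(\bar k),\qquad X(H)=\Hom\bigl(H^\vee(\bar k),\Q/\Z\bigr).
\]
In each case $X$ is an exact covariant functor which preserves orders, and it identifies the subgroups of $H$ with the subgroups of $X(H)$ stable under $F$ and $V$. In the first case this is Galois descent, since $F$ acts on $H(\bar k)$ as the Frobenius of $\bar k/k$. The second case follows from the first by Cartier and Pontryagin duality.

It therefore suffices to show that the $\Ok$-module $X(G_i)=\bigcup_nX(A[n]_i)$ is isomorphic to $D_i$. Let $\fq$ be a prime with index $i$, and let $Y$ be the $\fq$-primary part of $X(G_i)$. By Lemma \ref{maximal}, $Y[\fq^n]=X(A[\fq^n])$ has $N\fq^n$ elements. In particular $Y[\fq]\cong\Ok/\fq$ embeds in $K_\fq/\Ok_\fq$, the $\fq$-primary part of $D_i$. This $\Ok_\fq$-module is divisible, hence injective, so the embedding extends to a map $Y\to K_\fq/\Ok_\fq$. The map is injective because every nonzero submodule of $Y$ meets $Y[\fq]$ nontrivially. It is surjective because, for every $n$, the $\fq^n$-torsion has the same size on both sides.
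\end{proof}

\begin{lemma}\label{supersingular}
For $n\geq1$, the scheme $A[\fp^n]$ is isomorphic to $\Spec k[u]/(u^{p^{fn}})$. Consequently $G_{1/2}$ has at most one subgroup of any given order.
\end{lemma}

\begin{proof}
Write $\pi\Ok=\fb\fp^r$ with $\fb$ prime to $\fp$. We have $N_{K/\Q}(\pi)=q^g$, and $N\fp^r=q$ because $v(h_{1/2}(0))=1$. Hence $|A[\fb]|=q^{g-1}$. Since $F$ kills $A[\fb]$, the coordinate ring of $A[\fb]$ is local, and is generated by $d=\dim\Lie A[\fb]$ elements whose $q$-th powers vanish. Thus $q^{g-1}\leq q^d$. As $A[\fb]\oplus A[\fp^n]$ is a subgroup of $A$, we get
\[
\dim\Lie A[\fp^n]\leq g-d\leq 1 .
\]
The coordinate ring of $A[\fp^n]$ is also local, since $F$ is nilpotent on this group. It is therefore a quotient of $k[[u]]$, of dimension $N\fp^n=p^{fn}$. Finally, any two finite subgroups of $G_{1/2}$ lie in a common $A[\fp^n]$, whose closed subschemes are cut out by the powers of $u$.
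\end{proof}

\begin{definition}
For a finite group scheme $H$, put $s(H)=\log_p|H_{1/2}|$. For an isogeny $\phi$, put $s(\phi)=s(\ker\phi)$.
\end{definition}

These are integers, and $s(\psi\circ\phi)=s(\psi)+s(\phi)$ because $H\mapsto H_{1/2}$ is exact.

\section{Classification}

We first recall the modules of \cite[Definition 3.1]{OS}. The semisimplicity of $F$ required there is automatic, as $h$ is irreducible.

\begin{definition}\label{module}
An object of $\cL_h$ is a free $\Z$-module $T$ of rank $2g$, with an endomorphism $F$ of characteristic polynomial $h$, such that:
\begin{enumerate}
\item $qF^{-1}$ preserves $T$;
\item the kernel $T_{1/2}$ of $h_{1/2}(F)$ on $T\otimes\Z_p$ is stable under the maximal order $\Ok_\fp$ of $\Q_p[t]/(h_{1/2})$.
\end{enumerate}
Morphisms are the $\Z$-linear maps which commute with $F$.
\end{definition}

Let $\cL'\subset\cL_h$ be the full subcategory of objects $(T,\pi)$ with $\Ok\subset T\subset K$. For any object of $\cL_h$, the space $T\otimes\Q$ is a line over $K$, so $T$ is isomorphic to a lattice in $K$, which we may scale to contain $\Ok$. Hence the inclusion $\cL'\subset\cL_h$ is an equivalence. In $\cL'$ we have
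\[
\Hom(T,T')=\{x\in K: xT\subset T'\}.
\]
As before, $A$ is any object of $\cC_h$ with $\End(A)=\Ok$.

\begin{proposition}\label{dictionary}
There is a bijection $T\mapsto H_T$ from the objects of $\cL'$ to the finite subgroups $H\subset A$ with $f\mid s(H)$, such that
\[
T\subset T'\iff H_T\subset H_{T'},\qquad\text{and}\qquad H_{x^{-1}T}=x^{-1}(H_T)\ \text{ for }0\neq x\in\Ok .
\]
\end{proposition}

\begin{proof}
The lattices $T\supset\Ok$ stable under $\pi$ and $\bar\pi$ correspond to the finite $\Z[\pi,\bar\pi]$-submodules $M=T/\Ok$ of $D$. By \eqref{fitting}, to give $M$ is to give its three parts $M_i\subset D_i$. We have $M_{1/2}=T_{1/2}/\Ok_\fp$, so $T$ lies in $\cL'$ if and only if $M_{1/2}=D[\fp^n]$ for some $n\geq0$.

Likewise, to give a finite subgroup $H\subset A$ is to give its three parts $H_i\subset G_i$. By Lemma \ref{supersingular}, $f\mid s(H)$ if and only if $H_{1/2}=A[\fp^n]$ for some $n\geq 0$.

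Now match the parts with index $0$ and $1$ by Lemma \ref{ordinary}, and match $D[\fp^n]$ with $A[\fp^n]$. The two properties can be checked on each part. For the indices $0$ and $1$ they are in Lemma \ref{ordinary}. For the index $1/2$, both sides are ordered by $n$, and on both sides taking the preimage under $x$ adds $\ord_\fp(x)$ to $n$.
\end{proof}

\begin{proposition}\label{equivalence}
Let $\cC(A)\subset\cC_h$ be the full subcategory of those $B$ for which there is an isogeny $\phi\colon A\to B$ with $f\mid s(\phi)$. Then $T\mapsto A/H_T$ is an equivalence $\cL'\to\cC(A)$.
\end{proposition}

\begin{proof}
By Proposition \ref{dictionary}, the objects of $\cC(A)$ are, up to isomorphism, exactly the quotients $A/H_T$. Let $\rho_T\colon A\to A/H_T$ be the quotient map. The maps
\[
K\longrightarrow\Hom(A/H_T,A/H_{T'})\otimes\Q,\qquad x\longmapsto\rho_{T'}\,x\,\rho_T^{-1}
\]
are isomorphisms of groups, compatible with identities and composition. It remains to show that the image of a nonzero $x$ is a homomorphism if and only if $xT\subset T'$. Write $x=y/z$ with $y,z\in\Ok$. The image of $x$ is $(\rho_{T'}y)(\rho_Tz)^{-1}$, which is a homomorphism if and only if $\ker(\rho_Tz)\subset\ker(\rho_{T'}y)$. By Proposition \ref{dictionary}, these kernels are $H_{z^{-1}T}$ and $H_{y^{-1}T'}$, and
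\[
H_{z^{-1}T}\subset H_{y^{-1}T'}\iff z^{-1}T\subset y^{-1}T'\iff xT\subset T'.\qedhere
\]
\end{proof}

Taking a quasi-inverse, we obtain an equivalence $\fT_A\colon\cC(A)\to\cL_h$. We apply this to $A_1=A$ and to $A_2=A^{(p)}$, the base change of $A$ along the $p$-th power automorphism of $k$. The relative Frobenius $\sigma\colon A_1\to A_2$ is an isogeny, and base change identifies the two endomorphism rings, so $A_2\in\cC_h$ and $\End(A_2)=\Ok$. Put
\[
\cC_{i,h}=\cC(A_i),\qquad \fT_i=\fT_{A_i}\qquad(i=1,2).
\]
All that is left is to identify the two subcategories.

\subsection{Inert isogeny classes}

\begin{proposition}\label{inert}
If $f=2$, every $B\in\cC_h$ lies in exactly one of $\cC_{1,h}$ and $\cC_{2,h}$.
\end{proposition}

\begin{proof}
In the coordinate of Lemma \ref{supersingular}, $\ker\sigma\cap A[\fp^n]$ is cut out by $u^p$, so $s(\sigma)=1$. Choose an isogeny $\psi\colon A_2\to B$. One of $s(\psi)$ and $s(\psi\sigma)=s(\psi)+1$ is even, so $B$ lies in at least one of the subcategories.

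For $0\neq x\in\Ok$, the number $s(x)=2\ord_\fp(x)$ is even. Any two isogenies $\phi,\phi'\colon A\to B$ satisfy $\phi x=\phi'x'$ for some nonzero $x,x'\in\Ok$, since $\phi^{-1}\phi'\in K$. So the parity of $s(\phi)$ depends only on $B$. It is even if $B\in\cC_{1,h}$, and composition with $\sigma$ shows that it is odd if $B\in\cC_{2,h}$.
\end{proof}

This proves part 2 of Theorem \ref{main}. It also shows that an isogeny $\chi$ joins two objects of the same subcategory exactly when $s(\chi)$ is even, so our partition is the one in \cite[\S 3.1]{OS}.

\subsection{Ramified isogeny classes}

If $f=1$, the condition $f\mid s(\phi)$ always holds. Hence $\cC_{1,h}=\cC_{2,h}=\cC_h$, and both $\fT_1$ and $\fT_2$ are equivalences $\cC_h\to\cL_h$. This is part 1, and Theorem \ref{main} is proved.

\subsection{Comparison with the original statement}

The following remarks are not used in the proof.

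\begin{remark}\label{conventions}
Our categories $\cC_h$ are those of \cite{OS}. Recall that the $p$-rank is the number of unit roots of the Frobenius polynomial, so an object of $\cC_h$ has $p$-rank $g-1$. Over $\F_{q^n}$ it is isogenous to a power $B^r$ of a simple variety, because $\Q[\pi^n]$ is a field. As $r$ divides both $g$ and $g-1$, the object is geometrically simple.

Conversely, let $m^e$ be the Frobenius polynomial of a simple variety of dimension $g\geq2$ and $p$-rank $g-1$, with $m$ irreducible. It has a unit root, hence no real root. Exactly two of its roots, counted with multiplicity, have valuation strictly between $0$ and $1$. Such roots come in pairs $\alpha\neq q/\alpha$, so $e=1$. The Honda--Tate formula for $e$ then shows that $\alpha\notin\Q_p$. So $\alpha$ and $q/\alpha$ are conjugate over $\Q_p$, and both have valuation $1/2$. Thus $m$ satisfies our assumptions on $h$.
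\end{remark}

\begin{remark}\label{choices}
Let $R\subset K$ be the smallest order with $\pi,\bar\pi\in R$ and $\Ok_\fp\subset R\otimes\Z_p$. Up to isomorphism, the objects of $\cL_h$ are the fractional $R$-ideals. Let $\fS\colon\cC(A)\to\cL_h$ be any additive equivalence which takes the Frobenius endomorphisms to the operators $F$. Both $\fT_A$ and the homology functors of \cite{OS} are of this kind. Choose $B_0$ with $\fS(B_0)\cong R$, and regard $I=\fT_A(B_0)$ as a fractional ideal. Then, naturally in $B$,
\[
\fS(B)\cong\Hom(B_0,B)\cong\Hom_R(I,\fT_A(B)).
\]
So $T\mapsto(T:I)$ is an equivalence. It turns the inclusion $I\,(R:I)\subset R$ into an equality, and therefore $I\,(R:I)=R$. Hence $I$ is invertible, and $\fS\cong I^{-1}\otimes_R\fT_A$.
\end{remark}

\begin{remark}
In the ramified case, \cite[Theorem 1.1]{OS} does not assert that the two functors are non-isomorphic. A non-isomorphic pair is obtained by composing $\fT_2$ with the involution $(T,F)\mapsto(T,qF^{-1})$ of $\cL_h$. Indeed, the composite takes Frobenius to the operator $qF^{-1}$ of its target, whereas $\fT_1$ takes it to $F$, and $\pi\neq\bar\pi$.
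\end{remark}

\end{document}
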